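# Strictly correlated electrons on a ring: many-body Seidl plans and the strong-coupling expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed number of particles, we characterize the symmetric many-body costs for which the Seidl plan solves the one-dimensional multimarginal transport problem. This extends Carvalho Corso's theorem for pair interactions. We then prove that, for smooth positive densities on a ring, the Lieb functional and its representing potential have complete asymptotic expansions in the strongly interacting limit. The expansion of the potential holds in every $C^m$ norm, and its first correction is the conjectured zero-point potential.

## 1. Results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $n\ge2$. Let $I$ be either $\mathbb T$ or a compact interval, viewed as a proper arc of $\mathbb T$ starting at $0$. For a probability measure $\rho$ on $I$, let $\Pi(\rho)$ be the set of symmetric probability measures on $I^n$ with marginals $\rho$, and put
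$$F_{\rm OT}(\rho)=\min_{\gamma\in\Pi(\rho)}\int c\,d\gamma .$$
Let $q$ be the quantile function of $\rho$, extended by $q(t+1)=q(t)+2\pi$, and set
$$X(t)=\big(q(t),q(t+\tfrac1n),\dots,q(t+\tfrac{n-1}n)\big).$$
The *Seidl plan* $\gamma_\rho$ is the symmetrized law of $X(t)$ modulo $2\pi$, with $t$ uniform in $(0,1)$. We write $\oplus v(x)=\sum_jv(x_j)$.

### 1.1 Previous results

For pair costs $c=\sum_{i\ne j}w(x_i,x_j)$, Colombo, De Pascale and Di Marino [2] proved that $\gamma_\rho$ is optimal when $w$ is a convex decreasing function of the distance. Carvalho Corso [1, Theorem 2.2] proved that $\gamma_\rho$ is optimal for all $n$ and all non-atomic $\rho$ if and only if $w$ is *well-ordering*. This means that, of the three pairings of four ordered points, the crossing one is cheapest.

The Lieb functional $F^\varepsilon$, defined below, tends to $F_{\rm OT}$ as $\varepsilon\to0$. The best finer results known to me are these.

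* The error is $O(\sqrt\varepsilon)$, by Lewin [3] in Euclidean space and by [1, Theorem 4.3] on tori.
* Gori-Giorgi, Vignale and Seidl [4] predicted the coefficient of $\sqrt\varepsilon$. Colombo, Di Marino and Stra [5] proved the corresponding lower bound under a regularity assumption. They proved the matching upper bound for two electrons on the line under a tail condition, and describe the restriction to two electrons as technical.
* On the ring, the representing potentials converge weakly in $H^{-1}$ to a Kantorovich potential, with no rate [1, Theorem 2.11].

The next term of the potential was computed formally for two electrons in [6]. Its rigorous derivation is posed as a problem in [1, Remark 2.13], as a step towards going beyond two terms of the energy.

### 1.2 All costs for which the Seidl plan is optimal

A configuration is *regular* if its points are distinct and interior to $I$. A *cost* is a symmetric continuous function $c:I^n\to\mathbb R\cup\{+\infty\}$ that is finite at regular configurations. We call $c$ *cyclically submodular* if
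$$c(a,b,z)+c(a',b',z)\le c(a',b,z)+c(a,b',z)\tag{1}$$
whenever the four configurations are regular and $[a,a']$, $[b,b']$ are disjoint, nondegenerate, positively oriented arcs of $\mathbb T$ containing no point of $z\in I^{n-2}$. The arcs may pass through $\mathbb T\setminus I$.

**Theorem A.** *Fix $n\ge2$ and a cost $c$. The following are equivalent.*

(a) *$\gamma_\rho$ is optimal for every $\rho$ with bounded density.*

(b) *$c$ is cyclically submodular.*

(c) *$\gamma_\rho$ is optimal for every probability measure $\rho$.*

*If (1) is always strict, $\rho$ is non-atomic and $F_{\rm OT}(\rho)<\infty$, then $\gamma_\rho$ is the only minimizer in $\Pi(\rho)$.*

For pair costs the terms involving $z$ cancel, and (1) is the well-ordering condition. Theorem A thus extends [1, Theorem 2.2] to arbitrary many-body costs, to each $n$ separately, and to marginals with atoms.

The finiteness hypothesis in [1] is phrased differently, but for well-ordering $w$ it implies ours. Indeed, if $w(x,y)=\infty$ at distinct interior points, then $w(x,\cdot)$ or $w(y,\cdot)$ is infinite on an interval with endpoint $x$ or $y$, respectively. A non-atomic measure on that interval, concentrating fast enough at the endpoint, then has infinite cost.

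New examples on $\mathbb T$ include nearest-neighbour energies that are convex in the gaps, and the Coulomb cost plus any $C^2$-small symmetric many-body term.

### 1.3 The expansion to all orders

Now let $I=\mathbb T$. Let $c\ge0$ be a cost that is smooth at regular configurations and satisfies there
$$\partial_i\partial_jc<0\quad(i\ne j),\qquad |(\partial_1+\dots+\partial_n)^kc|\le C_k(1+c)\quad(k\ge1).\tag{H}$$
The first condition implies (1) strictly. The second is automatic for rotation-invariant costs. In particular, (H) holds for smooth pair interactions $w(x-y)$ with $w''>0$ on $(0,2\pi)$, including the Coulomb and Riesz interactions $|e^{ix}-e^{iy}|^{-s}$, $s>0$.

Let $\mathcal Q$ be the space of antisymmetric functions on $\mathbb T^n$ with $\|\Psi\|_{\mathcal Q}^2=\int|\nabla\Psi|^2+(1+c)|\Psi|^2<\infty$. Let $\rho_\Psi$ be the one-variable marginal of $|\Psi|^2$. Define
$$\mathcal E(\Psi)=\int\varepsilon|\nabla\Psi|^2+c|\Psi|^2,\qquad F^\varepsilon(\rho)=\inf\Big\{\sum_k\lambda_k\mathcal E(\Psi_k):\sum_k\lambda_k\rho_{\Psi_k}=\rho\Big\},$$
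where $\lambda_k\ge0$ and the $\Psi_k\in\mathcal Q$ are $L^2$-normalized. A *representing potential* of $\rho$ is a real $v^\varepsilon\in H^{-1}(\mathbb T)$ such that $F^\varepsilon(\xi)\ge n\langle v^\varepsilon,\xi\rangle$ for all probability densities $\xi\in H^1$, with equality at $\rho$. This is the normalized potential of [1].

For regular $x$ and $p\in(0,\infty)^n$, define a symmetric matrix $K(x,p)$ by
$$K_{ij}=\tfrac12\partial_i\partial_jc(x)\quad(i\ne j),\qquad Kp=0.$$
Then
$$u\cdot Ku=-\sum_{i<j}K_{ij}p_ip_j\,(u_i/p_i-u_j/p_j)^2,\tag{2}$$
so $K\ge0$ with kernel $\mathbb Rp$. Hence $\Lambda(x,p)=\operatorname{tr}\sqrt{K(x,p)}$ is smooth.

**Theorem B.** *Assume (H), and let $\rho\in C^\infty(\mathbb T)$ be a positive probability density. For small $\varepsilon$, representing potentials exist and are all smooth. There are $v_k\in C^\infty(\mathbb T)$ such that, for every choice of $v^\varepsilon$ and all $N,m$,*
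$$\Big\|v^\varepsilon-\sum_{k<N}\varepsilon^{k/2}v_k\Big\|_{C^m}+\Big|F^\varepsilon(\rho)-\sum_{k<N}\varepsilon^{k/2}F_k(\rho)\Big|\le C_{N,m}\,\varepsilon^{N/2},$$
*where $F_k(\rho)=n\int v_k\rho$. The pure-state (Levy–Lieb) functional has the same expansion. The analogous statements hold for bosons. Moreover:*

(i) *$v_0$ is a Kantorovich potential and $F_0=F_{\rm OT}$. For all $k$ and all smooth $\varphi$ of mean zero, $\frac d{ds}F_k(\rho+s\varphi)|_{s=0}=n\int v_k\varphi$.*

(ii) *$F_1(\rho)=\int_0^1\Lambda(X,X')\,dt$ is the zero-point energy, and $v_1$ is determined by*
$$v_1'(q(t))=\partial_{x_1}\Lambda(X,X')-\frac d{dt}\partial_{p_1}\Lambda(X,X'),\qquad \oplus v_1(X)=\Lambda(X,X').$$

(iii) *For odd $n$, the fermionic and bosonic coefficients all agree. For even $n$,*
$$F_2^{\rm fermion}(\rho)-F_2^{\rm boson}(\rho)=\pi^2n\Big/\int_{\mathbb T}\frac{dx}{\rho(x)}.$$

This solves the problem of [1, Remark 2.13] for smooth data and every $n$. Theorem B assumes more about $\rho$ and $c$ than the leading-order theorem in [1], and it does not cover the line.

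**Methods and credit.** Rearrangement for submodular functions goes back to Lorentz [7]. Its combination with an index shift is familiar from Aubry–Mather theory and from Hajek's multimodular functions [8]. WKB expansions near a submanifold of minima follow Helffer and Sjöstrand [9]. The phase needed for even $n$ is the usual parity effect for fermions on a ring. The main new steps for Theorem B are to solve the WKB equations with the potential unknown and the density prescribed, and to show that every exact representing potential follows this formal solution.

## 2. Proof of Theorem A

Let $\mathcal L$ be the set of nondecreasing real sequences $(x_k)_{k\in\mathbb Z}$ that project into $I$ and satisfy $x_{k+n}=x_k+2\pi$. It is closed under the coordinatewise minimum $\wedge$ and maximum $\vee$. The function $c(x)=c(x_1,\dots,x_n)$ on $\mathcal L$ is invariant under the shift $(\tau x)_k=x_{k+1}$. Regular sequences form a dense sublattice.

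**Lemma 1.** *If $c$ is cyclically submodular, then for $x,y\in\mathcal L$,*
$$c(x\wedge y)+c(x\vee y)\le c(x)+c(y).\tag{3}$$
*Suppose that (1) is always strict. Then (3) is strict if $x,y$ are incomparable, have finite cost and interior entries, and satisfy $x_k\ne y_k$ for all $k$.*

*Proof.* A *move* passes between regular sequences by increasing one coordinate, together with its periodic translates.

Regular sequences $u\le u'$ are joined by finitely many moves. To see this, take a discrete periodic grid of interior points that contains their entries and has more than $n$ points per period. If $u_k<u'_k$ and the grid point after $u_k$ is occupied, then $u_{k+1}\le u'_k<u'_{k+1}$. Not all grid points are occupied. So, unless $u=u'$, some coordinate can advance one step towards $u'$.

For regular $x,y$, take chains of moves $(x^i)$ from $x\wedge y$ to $x$ and $(y^j)$ from $x\wedge y$ to $y$. They move disjoint sets of coordinates. With $z^{ij}=x^i\vee y^j$, the right side of (3) minus the left side equals
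$$\sum_{i,j}\big[c(z^{i+1,j})+c(z^{i,j+1})-c(z^{ij})-c(z^{i+1,j+1})\big].$$
Each bracket is nonnegative by (1). Continuity gives (3) on all of $\mathcal L$.

For strictness, perturb $x\wedge y$ upwards to a regular $z$ lying strictly between $x\wedge y$ and $x\vee y$ in every coordinate. Choose $k,l$ with $x_k>y_k$ and $y_l>x_l$. Let $z',z''$ arise from $z$ by small moves of the coordinates $k,l$, respectively. For regular $\tilde x,\tilde y$ close to $x,y$, choose chains containing the moves $\tilde x\wedge z\to\tilde x\wedge z'$ and $\tilde y\wedge z\to\tilde y\wedge z''$. The sum then contains a positive bracket based at $z$, independent of $\tilde x,\tilde y$. Pass to the limit. ∎

**(b)⇒(c).** We may assume $F_{\rm OT}(\rho)<\infty$. The function
$$c_*(x)=\sum_{k=1}^n\sum_{j=1}^{n-1}(x_{k+j}-x_k)^2$$
is shift-invariant, so it defines a bounded cost. Each square satisfies (3), and at least one does so strictly when $x,y$ are incomparable. By compactness, choose $\gamma$ minimizing $\int c_*\,d\gamma$ among the minimizers for $c$.

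Let $x,y$ be independent configurations with law $\gamma$, each sorted and lifted so that its entries $1,\dots,n$ lie in $[0,2\pi)$. Fix $y'\in\{y,\tau y\}$. The pair $x\wedge y'$, $x\vee y'$ consists of the same $2n$ points as the pair $x,y'$. Choosing one of its members by a fair coin and symmetrizing therefore gives a plan in $\Pi(\rho)$. By (3), this plan is optimal for $c$. The choice of $\gamma$ now forces $x$ and $y'$ to be comparable almost surely.

Since $(\tau y)_n\ge2\pi>x_n$, we obtain $x_k\le y_{k+1}$ almost surely. By independence, the law of $x_k$ lies entirely to the left of that of $x_{k+1}$, up to a common endpoint. These laws sum to $n\rho$. So $x_k$ has the law of $X_k(t)$ with $t$ uniform in $(0,1/n)$. Comparability of $x$ and $y$ says that $(x_1,\dots,x_n)$ is comonotone, and a comonotone law is determined by its marginals. Hence $\gamma=\gamma_\rho$.

For uniqueness, run the same argument with an arbitrary minimizer. As $\rho$ has no atoms, the strict part of Lemma 1 gives comparability without using $c_*$.

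**(c)⇒(a)** is trivial.

**(a)⇒(b).** Take data as in (1), and let $z^\delta$ be $z$ rotated by a small $\delta>0$. The configurations $x=(a,b,z)$ and $y=(a',b',z^\delta)$ interlace around $\mathbb T$. Choose a bounded density $\rho$ that is compactly supported in the interior of $I$, is positive near these $2n$ points, and gives mass $1/(2n)$ to each arc between consecutive ones.

The support of $\gamma_\rho$ is then a compact set of regular configurations containing $x$ and $y$. We must have
$$c(x)+c(y)\le c(a',b,z)+c(a,b',z^\delta).$$
Otherwise, exchanging first coordinates between small pieces of $\gamma_\rho$ of equal mass near $x$ and $y$, and symmetrizing, would lower the cost. Let $\delta\to0$. ∎

## 3. The classical well

From now on we assume the hypotheses of Theorem B and put $h=\sqrt\varepsilon$. The notation $O(h^\infty)$ means $O(h^N)$ for every $N$. A quantity is *tame* if it is $O(h^{-N})$ for some $N$. The letters $\alpha,C$ denote positive constants independent of $h$.

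The curve $\Gamma=\{X(t):t\in\mathbb R/\mathbb Z\}$ is an embedded circle of regular configurations in $\mathbb T^n$. The cyclic permutation of coordinates, again written $\tau$, satisfies $\tau X(t)=X(t+1/n)$. Permuting coordinates produces $(n-1)!$ disjoint copies of $\Gamma$. Let $d$ be the distance to their union. We write $\int_\Gamma f=\int_0^1f(X(t))\,dt$ and $\mu(t)=|X'(t)|^2$.

**Lemma 2.** *Let $Y:\mathbb R\to\mathbb R^n$ be smooth with $Y(t+1/n)=\tau Y(t)$. Suppose $Y\cdot X'=g'$ for a $1/n$-periodic function $g$. Then some $u\in C^\infty(\mathbb T)$ satisfies $\nabla\oplus u=Y$ and $\oplus u=g$ on $\Gamma$.*

*Proof.* Set $u'(q(t))=Y_1(t)$. Then $u'(X_j)=Y_j$ and $\int_{\mathbb T}u'=\int_0^{1/n}Y\cdot X'\,dt=0$. So $u$ is periodic. The function $\oplus u-g$ is constant on $\Gamma$, and we adjust the constant of integration. ∎

Apply this to $Y=\nabla c(X)$ and $g=c(X)$, and call the result $v_0$. Then $V=c-\oplus v_0$ and $\nabla V$ vanish on $\Gamma$. Differentiating along $\Gamma$ gives $D^2V\,X'=0$, so
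$$\tfrac12D^2V(X(t))=K(X(t),X'(t))=:K(t).$$

**Lemma 3.** *$V\ge\alpha d^2$ on $\mathbb T^n$.*

*Proof.* View $X(t)$ as an element of $\mathcal L$, and let $x\in\mathcal L$ be regular. The continuous, piecewise smooth function $t\mapsto V(x\vee X(t))$ equals $V(x)$ for $t\ll0$ and $0$ for $t\gg0$. Its derivative is
$$\sum_{1\le j\le n:\ X_j>x_j}\partial_jV(x\vee X)\,X_j'.$$
For such $j$, the segment from $X$ to $x\vee X$ is regular, fixes coordinate $j$, and decreases no coordinate. By (H), $\partial_jV(x\vee X)\le\partial_jV(X)=0$. Thus $V(x)\ge0$, and by continuity $V\ge0$ everywhere.

If $x\in\mathcal L$ is not of the form $X(t)$, then for some $t$ the sequences $x$ and $X(t)$ are incomparable and differ in every coordinate. Lemma 1, applied to $V$, gives $V(x)>0$. By (2), the Hessian of $V$ is positive definite normal to $\Gamma$. Compactness finishes the proof. ∎

Thus $v_0$ is a Kantorovich potential and $n\int v_0\rho=F_{\rm OT}(\rho)$.

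## 4. A formal ground state with prescribed density

Let $U$ be a thin tube of regular configurations around $\Gamma$, with coordinates $x=X(t)+y$, where $y\in N_t=X'(t)^\perp$. A function on $U$ is *invariant* if $f\circ\tau=f$. We write $f\equiv g$ if $f-g$ vanishes to infinite order on $\Gamma$. Put $B(t)=\sqrt{K(t)}$, and let $B^{-1}$ be its inverse on $N_t$, extended by zero on $X'(t)$. All functions in this section are smooth.

**Lemma 4.** *There is an invariant $S_0=\frac12y\cdot By+O(|y|^3)$ with $|\nabla S_0|^2\equiv V$. Put $T=2\nabla S_0\cdot\nabla$. If $f$ is invariant and vanishes on $\Gamma$, then $T\sigma\equiv f$ has an invariant solution with any prescribed $1/n$-periodic trace on $\Gamma$. It satisfies $2B\nabla\sigma=\nabla f$ on $\Gamma$.*

*Proof.* On homogeneous polynomials of degree $j\ge1$ on $N_t$, the operator $2By\cdot\partial_y$ has positive eigenvalues. It is therefore invertible, smoothly in $t$.

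The function $\frac12y\cdot By$ solves the first equation up to $O(|y|^3)$. Adding a homogeneous term $\sigma_j(t,y)$ of degree $j\ge3$ changes $|\nabla S_0|^2$ by $2By\cdot\partial_y\sigma_j+O(|y|^{j+1})$. Likewise, $T\sigma_j=2By\cdot\partial_y\sigma_j+O(|y|^{j+1})$ for $j\ge1$. Both equations thus determine their Taylor series degree by degree, and these series are invariant by uniqueness. Apply Borel's lemma and average over the powers of $\tau$.

The last assertion follows by differentiating $T\sigma\equiv f$, since $\nabla S_0=0$ and $D^2S_0=B$ on $\Gamma$. ∎

Shrink $U$ so that $S_0\ge\alpha|y|^2$. Fix an invariant cutoff $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $\Gamma$. For invariant $S=S_0+hS_1+\cdots$, put
$$P=h^{-(n-1)/2}e^{-2S/h},\qquad\langle f\rangle=\int\chi^2fP\,dx.$$
We always impose
$$e^{2S_1}=\pi^{(n-1)/2}\,|X'|\,(\det B|_{N_t})^{-1/2}\quad\text{on }\Gamma.\tag{4}$$

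We need three consequences of Laplace's method. First, (4) gives $\langle f\rangle=\int_\Gamma f+O(h)$.

Second, each slice $x_1=\text{const}$ meets $\Gamma$ once and transversally. So the marginal of $\chi^2P$ has an expansion $\rho+\sum_{j\ge1}h^jr_j$ in $C^\infty(\mathbb T)$. The coefficient $r_j$ depends only on $S_0,\dots,S_j$ and $S_{j+1}|_\Gamma$.

Third, if $\omega$ is invariant and vanishes on $\Gamma$, then
$$\langle\omega f\rangle=h\int_\Gamma\Big(\tfrac12\nabla\omega\cdot B^{-1}\nabla f+b_\omega f\Big)+O(h^2),\tag{5}$$
where $b_\omega$ is $1/n$-periodic and independent of $f$. To see this, expand $f$ in $y$ on each fibre. The constant term gives $b_\omega f$. The linear term gives the first term of (5), because $e^{-y\cdot By/h}$ has covariance $\frac h2B^{-1}$. Higher terms contribute $O(h^2)$.

Set $\kappa=1$ for fermions with $n$ even, and $\kappa=0$ otherwise. The factor $e^{i\kappa\pi nt}$ is single-valued on $U$, and $\tau$ multiplies it by $(-1)^\kappa$, as the statistics require.

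**Proposition 5.** *There are real functions $v^\sharp\sim\sum h^kv_k$, $S\sim\sum h^kS_k$ and $\theta\sim\sum h^k\theta_k$, with expansions in $C^\infty$ and with $S$ and $\theta-\kappa\pi nt$ invariant, such that (4) holds and:*

(a) *$(-h^2\Delta+c-\oplus v^\sharp)e^{-S/h+i\theta}=R\,e^{-S/h+i\theta}$, where $|R|\le C_N(h+|y|)^N$ for all $N$.*

(b) *The marginal of $\chi^2P$ is $\rho+O(h^\infty)$ in $C^\infty$.*

(c) *On $\Gamma$, $\oplus v_1=\operatorname{tr}B$ and $\nabla\theta_0$ is tangential. The function $\vartheta(t)=\theta_0(X(t))$ satisfies $\vartheta'=\kappa\pi n\mu/\int_0^1\mu$.*

*Proof.* Direct computation gives
$$R=c-\oplus v^\sharp-|\nabla S|^2+h\Delta S+h^2|\nabla\theta|^2+ih(2\nabla S\cdot\nabla\theta-h\Delta\theta).\tag{6}$$
By Borel's lemma in $h$, it suffices for (a) and (b) to arrange $r_k=0$ for $k\ge1$, together with
$$TS_k\equiv A_k-\oplus v_k\quad(k\ge1),\tag{Re$_k$}$$
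$$T\theta_k\equiv D_k\quad(k\ge0).\tag{Im$_k$}$$
Here $D_0=0$, and for $k\ge1$,
$$A_k=\Delta S_{k-1}-\sum_{i=1}^{k-1}\nabla S_i\cdot\nabla S_{k-i}+\sum_{i+j=k-2}\nabla\theta_i\cdot\nabla\theta_j,$$
$$D_k=\Delta\theta_{k-1}-2\sum_{i=1}^k\nabla S_i\cdot\nabla\theta_{k-i}.$$

Say that *stage $k$* is reached when $S_0,\dots,S_k$, $v_1,\dots,v_k$ and $\theta_0,\dots,\theta_{k-1}$ satisfy (Re$_j$) for $j\le k$, (Im$_j$) for $j<k$, and $r_j=0$ for $1\le j<k$.

The choice $v_k(q(t))=A_k(X(t))/n$ makes the right side of (Re$_k$) vanish on $\Gamma$. Lemma 4 then solves (Re$_k$) with any prescribed trace. Do this for $k=1$, with trace (4). Put $\theta_0=\kappa\pi nt+\sigma$, where $T\sigma\equiv-\kappa\pi n\,Tt$. This reaches stage 1. If $\kappa=0$, we take all $\theta_j=0$ and omit Step 2 below. We now pass from stage $k$ to stage $k+1$.

*Step 1: correct the density.* Let $\sigma,g$ be invariant, with $\sigma|_\Gamma=0$. Adding $h^k\sigma+h^{k+1}g$ to $S=\sum_{j\le k}h^jS_j$ multiplies $P$ by
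$$1+h^{k-1}\omega-2h^kg+h^k\tilde\omega+O(h^{k+1}).$$
Here $\omega=-2\sigma$ if $k\ge2$, $\omega=e^{-2\sigma}-1$ if $k=1$, and $\tilde\omega|_\Gamma=0$. By (5), $\langle f\rangle$ changes by
$$h^k\int_\Gamma\big(-\nabla\sigma\cdot B^{-1}\nabla f+(b_\omega-2g)f\big)+O(h^{k+1}).\tag{7}$$

Let $r_k$ be the density coefficient before this change, and put $a=\int r_k$. Solve $(\rho\zeta)'=r_k-a\rho$ on $\mathbb T$, and set
$$Z(t)=\big(\zeta(X_j(t))\big)_{j=1}^n,\qquad\lambda=Z\cdot X'/\mu.$$
Since $KZ\cdot X'=0$, Lemma 2 gives $u$ with $\oplus u=0$ and $\nabla\oplus u=2KZ$ on $\Gamma$. Choose $\sigma$ with $T\sigma\equiv-\oplus u$ and $\sigma|_\Gamma=0$. Then $\nabla\sigma=-BZ$ on $\Gamma$. For $f=\oplus\varphi$, integration by parts gives
$$\int_\Gamma-\nabla\sigma\cdot B^{-1}\nabla f=\int_\Gamma(Z-\lambda X')\cdot\nabla f=-n\int r_k\varphi+\int_\Gamma(a+\lambda')f.$$
Choose $2g=b_\omega+a+\lambda'$ on $\Gamma$; this function is $1/n$-periodic. Then (7) cancels $r_k$ and leaves the lower coefficients unchanged.

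Replace $S_k,v_k$ by $S_k+\sigma,v_k+u$. All equations of stage $k$ remain true. Moreover, $r_k=0$ for any $S_{k+1}$ with trace $g|_\Gamma$.

*Step 2: correct the phase.* Use the updated $S=\sum_{j\le k}h^jS_j$ and $\theta=\sum_{j<k}h^j\theta_j$. Integration by parts gives
$$\langle h\Delta\theta-2\nabla S\cdot\nabla\theta\rangle=h\int\chi^2\operatorname{div}(P\nabla\theta)=O(h^\infty).$$
By (Im$_j$) for $j<k$, the left side is $h^k\int_\Gamma D_k+O(h^{k+1})$. Hence $\int_\Gamma D_k=0$.

Suppose $T\eta\equiv0$. Integrate $\chi^2f(t)\operatorname{div}(P\nabla\eta)$ by parts for an arbitrary periodic $f$, and let $h\to0$. This yields
$$\Delta\eta-2\nabla S_1\cdot\nabla\eta=(\eta'/\mu)'\quad\text{on }\Gamma,\tag{8}$$
where primes denote $t$-derivatives of the trace.

Since $D_k$ is $1/n$-periodic with mean zero on $\Gamma$, the equation $(\eta'/\mu)'=-D_k$ has a $1/n$-periodic solution. Extend it by $T\eta\equiv0$ and add it to $\theta_{k-1}$. This preserves stage $k$, and by (8) it makes $D_k$ vanish on $\Gamma$. Lemma 4 now solves (Im$_k$).

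*Step 3.* Choose $v_{k+1}$ as at the start, and solve (Re$_{k+1}$) with trace $g|_\Gamma$. This reaches stage $k+1$.

Each coefficient is modified at most once, so the induction defines the three series. For (c), restricting (Re$_1$) to $\Gamma$ gives $\oplus v_1=\Delta S_0=\operatorname{tr}B$. Equation (Im$_0$) gives $B\nabla\theta_0=0$. Identity (8) also applies to $\theta_0$, whose gradient is single-valued. So $D_1|_\Gamma=0$ says that $\vartheta'/\mu$ is constant, and $\int_0^1\vartheta'=\kappa\pi n$ fixes the constant. ∎

A function compactly supported in $U$ with $\psi\circ\tau=(-1)^\kappa\psi$ extends uniquely to the permuted tubes with the required statistics. We identify it with this extension divided by $\sqrt{(n-1)!}$, which preserves norm, energy and density.

Let $\Psi^\sharp$ be the normalization of $\chi\sqrt Pe^{i\theta}$. Let $H^\sharp=-h^2\Delta+c-\oplus v^\sharp$, with form $\mathfrak h$ on $\mathcal Q$. Proposition 5 gives
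$$\|H^\sharp\Psi^\sharp\|_2=O(h^\infty),\qquad\rho^\sharp:=\rho_{\Psi^\sharp}=\rho+O(h^\infty)\ \text{ in }C^\infty.\tag{9}$$

## 5. The bottom of the spectrum

The operator $H^\sharp$ has compact resolvent. Denote its eigenvalues by $E_1\le E_2\le\cdots$.

**Proposition 6.** *$E_1\ge-O(h^\infty)$.*

*Proof.* By Lemma 3, $c-\oplus v^\sharp\ge\alpha d^2-Ch$, so $E_1\ge-Ch$. Let $\psi$ be a normalized eigenfunction with eigenvalue at most $h$. Following Agmon, test its equation with $e^{2d/\sqrt h}\psi$ to obtain
$$\int(\alpha d^2-Ch)\,e^{2d/\sqrt h}|\psi|^2\le0.$$
Splitting the integral at $\alpha d^2=2Ch$ gives $\int e^{2d/\sqrt h}|\psi|^2\le C$.

Now let $\psi$ be a normalized combination of at most three orthonormal such eigenfunctions. Extend $\chi$ symmetrically, and write $\chi\psi=\sqrt Pg$ on $U$, using the identification above. We have the identities
$$\mathfrak h(\chi\psi)=\operatorname{Re}\langle H^\sharp\psi,\chi^2\psi\rangle+h^2\|\psi\nabla\chi\|_2^2,$$
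$$(-h^2\Delta+c-\oplus v^\sharp)\sqrt P=(\operatorname{Re}R-h^2|\nabla\theta|^2)\sqrt P,$$
the second by (6). Together with the decay estimate and the bound on $R$, they give
$$\int P|g|^2=1+O(h^\infty),\qquad\mathfrak h(\psi)=h^2\int P\big(|\nabla g|^2-|\nabla\theta|^2|g|^2\big)+O(h^\infty).\tag{10}$$
If $\kappa=0$ and $E_1\le0$, apply (10) to a ground state. This settles the case $\kappa=0$.

Let $\kappa=1$. We claim that $E_3>h^3$ for small $h$.

Write $S_0=\frac12y\cdot A(t,y)y$, where $A=2\int_0^1(1-s)D_y^2S_0(t,sy)\,ds$. Then $z=A^{1/2}y$ is a $\tau$-equivariant fibre coordinate near $\Gamma$, and $S_0=|z|^2/2$. Express $z$ in a smooth orthonormal frame of $N_t$. We may use in (10) a cutoff supported in $\{|z|<\delta\}$, with $\delta$ small and fixed.

Let $\nu$ be the probability measure proportional to $e^{-|z|^2/h}dz$ on this ball. The metric is block diagonal at $z=0$. By (4) and Proposition 5(c), for small $h$,
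$$P\,dx=(1+O(\delta+h))\,dt\,d\nu,\qquad|\nabla\theta|^2=(1+O(\delta+h))\,\vartheta'^2/\mu,$$
$$|\nabla g|^2\ge(1-C\delta)\big(|\partial_tg|^2/\mu+\alpha|\nabla_zg|^2\big).$$

Put $\bar g(t)=\int g\,d\nu$. The Gaussian Poincaré inequality on a ball [10] states that
$$\int|g-\bar g|^2d\nu\le\frac h2\int|\nabla_zg|^2d\nu.$$
Also $\bar g(t+1/n)=-\bar g(t)$ and $\vartheta(t+1/n)=\vartheta(t)+\pi$. Hence $\bar g=\sum_{j\text{ odd}}a_je^{ij\vartheta}$.

Suppose $E_3\le h^3$. In the span of the first three eigenfunctions, choose a normalized $\psi$ with $a_1=a_{-1}=0$. Since $\vartheta'/\mu$ is constant, Parseval's identity in the variable $\vartheta$ and Jensen's inequality give
$$9\int\frac{\vartheta'^2}\mu|\bar g|^2dt\le\int\frac{|\bar g'|^2}\mu dt\le\iint\frac{|\partial_tg|^2}\mu\,d\nu\,dt.$$
Choosing first $\delta$ and then $h$ small, we get
$$\int P|\nabla\theta|^2|g|^2\le(1+C\delta+Ch)\iint\Big(\frac{|\partial_tg|^2}{9\mu}+Ch|\nabla_zg|^2\Big)d\nu\,dt\le\frac12\int P|\nabla g|^2.$$
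As $|\nabla\theta|$ is bounded below, (10) gives $\mathfrak h(\psi)\ge\alpha h^2$. This contradicts $\mathfrak h(\psi)\le h^3$ and proves the claim.

The complex conjugate of $\Psi^\sharp$ also satisfies (9). The modulus of its inner product with $\Psi^\sharp$ tends to $|\int_0^1e^{2i\vartheta}dt|<1$. By the spectral theorem, $H^\sharp$ has at least two eigenvalues of size $O(h^\infty)$, counted with multiplicity. By the claim, these are $E_1$ and $E_2$. ∎

## 6. The exact functional and potential

Proposition 6 implies, uniformly over probability densities $\xi$,
$$F^\varepsilon(\xi)\ge n\int v^\sharp\xi-O(h^\infty).\tag{11}$$

For an upper bound we use the classical change of variables by the distribution function $L_\xi(x)=\int_0^x\xi$. Fix a small $H^1$-ball $\mathcal B$ around $\rho$, among functions of integral one, on which $\xi\ge\rho/2$. For $\xi\in\mathcal B$ put
$$\Psi_\xi(x)=\Phi\big(L_\xi(x_1),\dots,L_\xi(x_n)\big)\prod_j\sqrt{\xi(x_j)},$$
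where $\Phi$ on $(\mathbb R/\mathbb Z)^n$ is defined by $\Psi_{\rho^\sharp}=\Psi^\sharp$. Then $|\Phi|^2$ has uniform marginals, so $\Psi_\xi$ has density $\xi$. It has the required statistics, and its support lies in a fixed compact set of regular configurations.

Every $C^j$ norm of $\Phi$ is tame. The map $\xi\mapsto L_\xi$ is affine and continuous into $C^1$, and $\xi\mapsto\sqrt\xi$ is smooth into $H^1$ with bounded derivatives on $\mathcal B$. Therefore $G(\xi)=\mathcal E(\Psi_\xi)$ has a tame $C^2$ norm on $\mathcal B$.

The convex function $F^\varepsilon\le G$ is bounded near $\rho$, so it has a subgradient there. Thus representing potentials exist. By (9),
$$G(\rho)=G(\rho^\sharp)+O(h^\infty)=n\int v^\sharp\rho+O(h^\infty).$$
Together with (11), this gives
$$F^\varepsilon(\rho)=n\int v^\sharp\rho+O(h^\infty)=G(\rho)+O(h^\infty).\tag{12}$$
This is the energy expansion. The pure-state functional lies between $F^\varepsilon(\rho)$ and $G(\rho)$, so it has the same expansion.

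Let $v$ be either $v^\sharp$ or any representing potential $v^\varepsilon$. There is a fixed $N_0$ such that, whenever $\rho+\varphi\in\mathcal B$,
$$n\langle v,\varphi\rangle\le G(\rho+\varphi)-G(\rho)+O(h^\infty)\le G'(\rho)\varphi+h^{-N_0}\|\varphi\|_{H^1}^2+O(h^\infty).$$
Take $\|\varphi\|_{H^1}=h^N$ with $N$ arbitrary. It follows that $nv-G'(\rho)$ has norm $O(h^\infty)$ on mean-zero functions. Also $\langle v^\varepsilon-v^\sharp,\rho\rangle=O(h^\infty)$ by (12). Hence
$$\|v^\varepsilon-v^\sharp\|_{H^{-1}}=O(h^\infty).\tag{13}$$

## 7. From $H^{-1}$ to $C^\infty$

**Proposition 7.** *Every Sobolev norm of $v^\varepsilon$ is finite and tame.*

*Proof.* Write $v=v^\varepsilon$. It is bounded in $H^{-1}$ by (13). The form $H(\Psi)=\mathcal E(\Psi)-n\langle v,\rho_\Psi\rangle$ is nonnegative on $\mathcal Q$, by the definition of $v$. The one-dimensional Sobolev inequality gives
$$\|\rho_\Psi\|_{H^1}\le C\|\Psi\|_2^{1/2}\|\Psi\|_{H^1}^{3/2}.\tag{14}$$
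By Young's inequality, $H(\Psi)+M\|\Psi\|_2^2\ge\frac12h^2\|\Psi\|_{\mathcal Q}^2$ with $M=Ch^{-6}$. In particular, $H$ is closed and has compact resolvent.

Along a minimizing sequence of mixed states for $F^\varepsilon(\rho)$, the $H$-energy tends to zero. The weight outside the finite-dimensional kernel of $H$ therefore tends to zero. Passing to a trace-norm limit along a subsequence, we obtain a finite convex combination
$$\rho=\sum_k\lambda_k\rho_{\Psi_k},\qquad H\Psi_k=0,\quad\|\Psi_k\|_2=1.$$

Test $H\Psi_k=0$ with $(\oplus\varphi)\Psi_k$, take real parts and sum over $k$. In the sense of distributions, this gives
$$\rho v=-\tfrac12h^2\rho''+\sum_k\lambda_ke_{\Psi_k},\tag{15}$$
where
$$e_\Psi(x_1)=\int\big(h^2|\nabla\Psi|^2+c|\Psi|^2\big)dx_2\cdots dx_n-(n-1)\langle v,\rho_{\Psi(x_1,\cdot)}\rangle.$$
Apply (14) to the slices $\Psi(x_1,\cdot)$. This shows that $e_\Psi$ is a sum of bounded real-multilinear expressions with values in $L^1(\mathbb T)$. Their arguments are $\Psi\in\mathcal Q$ (twice), $v\in H^{-1}$, and $c$, the last measured in the norm $\|f/(1+c)\|_\infty$.

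Let a subscript $a$ denote translation of all variables by $a$. By (H) and Gronwall's lemma, $1+c_a\le C(1+c)$, and $a\mapsto c_a$ is smooth in the norm just defined. For a Banach space $E$, write $f\in\mathcal C^s(E)$ if $a\mapsto f_a\in E$ is of class $C^s$ with tame norm. For non-integer $s$ this means the Hölder class.

We prove, for $s=0,\frac13,\frac23,\dots$ and each $\Psi=\Psi_k$, that
$$v\in\mathcal C^s(H^{-1}),\qquad\Psi\in\mathcal C^s(L^2).\tag{16}$$
This is clear for $s=0$. Assume it for $s$.

The translated operators $H_a+M:\mathcal Q\to\mathcal Q^*$ are $C^s$ in $a$ with tame norm, and their inverses have norm $O(h^{-2})$. So the inverses are also $C^s$ with tame norm. The identity
$$\Psi_a=M(H_a+M)^{-1}\Psi_a$$
gives $\Psi\in\mathcal C^s(\mathcal Q)$. Since $\partial_a\Psi_a=\sum_j\partial_j\Psi_a$, we obtain $\Psi\in\mathcal C^{s+1}(L^2)$.

We also obtain $e_\Psi\in\mathcal C^s(L^1)$. Its $j$-th Fourier coefficient is therefore at most a tame multiple of $(1+|j|)^{-s}$, so its $H^{s-2/3}$ norm is tame. By (15), the same holds for $v$. Hence $v\in\mathcal C^{s+1/3}(H^{-1})$. This proves (16) for $s+\frac13$, and the Sobolev bounds found along the way prove the proposition. ∎

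Interpolating with (13) gives, for every $m$,
$$\|v^\varepsilon-v^\sharp\|_{H^m}^2\le\|v^\varepsilon-v^\sharp\|_{H^{-1}}\|v^\varepsilon-v^\sharp\|_{H^{2m+1}}=O(h^\infty).$$
Sobolev embedding yields the expansion of the potential in Theorem B.

## 8. Identification of the coefficients

**(i)** The statements about $v_0$ and $F_0$ were proved in Section 3. Replace $\rho$ by $\rho+s\varphi$ with $|s|$ small. The construction in Section 4 uses primitives, invertible finite-dimensional linear systems, Laplace's method and Borel's lemma. It can therefore be carried out smoothly in $s$, and the subsequent estimates are uniform in $s$. Convexity gives
$$F^\varepsilon(\rho+s\varphi)-F^\varepsilon(\rho)=n\int_0^s\langle v^\varepsilon[\rho+s'\varphi],\varphi\rangle\,ds'.$$
Compare the coefficients of $h^k$ and differentiate at $s=0$.

**(ii)** Proposition 5(c) gives $\oplus v_1(X)=\Lambda(X,X')$. Integrating in $t$ gives the formula for $F_1$.

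A smooth variation of $\rho$ corresponds to an arbitrary smooth periodic variation $\dot q$ of $q$ with $\dot q(0)=0$. By (i), the variation of $F_1$ is $n\int_0^1v_1'(q)\dot q\,dt$. By integration by parts and cyclic symmetry, it also equals
$$n\int_0^1\Big(\partial_{x_1}\Lambda-\frac d{dt}\partial_{p_1}\Lambda\Big)\dot q\,dt.$$
This proves the formula for $v_1'$.

**(iii)** For odd $n$, both statistics have $\kappa=0$, so the constructions coincide.

Let $n$ be even. By (11) and (12), for either statistics, a state with density $\rho+O(h^\infty)$ has energy at least $F^\varepsilon(\rho)-O(h^\infty)$. Apply this to the bosonic state $|\Psi^\sharp_{\rm fermion}|$ and to the fermionic state $e^{i\theta}\Psi^\sharp_{\rm boson}$, where $\theta$ is the fermionic phase. For real $\psi$ we have $\mathcal E(e^{i\theta}\psi)=\mathcal E(\psi)+h^2\int\psi^2|\nabla\theta|^2$. The two resulting inequalities give
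$$F^\varepsilon_{\rm fermion}(\rho)-F^\varepsilon_{\rm boson}(\rho)=h^2\int_0^1\frac{\vartheta'^2}{\mu}\,dt+O(h^3)=\frac{h^2\pi^2n^2}{\int_0^1\mu}+O(h^3).$$
Finally, $\int_0^1\mu=n\int_0^1q'^2\,dt=n\int_{\mathbb T}\rho^{-1}dx$. This completes the proof of Theorem B. ∎
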